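\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bl}{\boldsymbol\lambda}

\title{Equidistribution of Length Ratios on Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doan and Vo showed that $d$ length ratios of simple closed geodesics can be prescribed on a dense subset of a $d$-dimensional Teichm\"uller space, provided that the genus is positive and the boundary lengths are fixed. We remove both hypotheses, and prove that $k$ ratios can be prescribed inside every compact set of topological dimension $k$. We then count the solutions on any smooth $k$-dimensional submanifold and show that they equidistribute, with an explicit limit that does not depend on the ratios. For one-holed tori whose boundary length avoids a countable set, we show that five equal simple lengths occur only on a nowhere dense set, and that seven never occur. The proofs use Mirzakhani's counting theorem, covering dimension, and the area formula.
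\end{abstract}

\maketitle

\section{Introduction}

Equalities between geodesic lengths behave very differently for simple and non-simple curves. Every closed hyperbolic surface has arbitrarily large families of closed geodesics with a common length \cite{Ra}, whereas on a generic surface no two simple closed geodesics have the same length \cite{MP}. Special surfaces can nevertheless have many simple closed geodesics of equal length \cite{GMS}. Schmutz Schaller conjectured that a once-punctured torus never has more than six \cite{SS}.

Let $S$ be a connected oriented surface of genus $g\ge0$ with $n$ cusps and $b$ boundary components, and assume that $d=6g-6+2n+2b>0$. We write $\T(S)$ for its Teichm\"uller space with variable geodesic boundary lengths, and $\T_{\mathbf L}(S)$ for the subspace where these lengths equal $\mathbf L$. The dimensions are $d+b$ and $d$. A \emph{curve} is an isotopy class of essential interior simple closed curves, and a \emph{type} is a mapping class group orbit of curves. A \emph{tuple} $\bg=(\gamma_0,\ldots,\gamma_k)$ consists of distinct curves. We say that $Y\in\T(S)$ \emph{realizes} $r\in\R_{>0}^{k+1}$ with $\bg$ at \emph{scale} $t$ if
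\[
\ell_Y(\gamma_j)=t\,r_j\qquad(0\le j\le k).
\]
Let $Z_r$ be the set of surfaces that realize $r$ with some tuple.

McShane and Parlier proved that $Z_{(1,1)}$ meets every nonconstant path \cite[Theorem~1.1]{MP}, and they expected $Z_{(1,1,1)}$ to be nowhere dense for one-holed tori. Doan and Vo disproved this. They showed that if $g\ge1$, then $Z_r$ is dense in $\T_{\mathbf L}(S)$ for every $r\in\R_{>0}^{d+1}$ \cite[Theorem~1]{DV}. They also treated one ratio along coordinate lines for the one-holed torus, and left open the cases of genus zero and of variable boundary lengths \cite[Theorem~8 and Remark~7]{DV}. Our first theorem contains these density results and settles both cases.

\begin{theorem}\label{thm:density}
Let $k\ge1$, let $r\in\R_{>0}^{k+1}$, and let $\mathcal O=\mathcal O_0\times\cdots\times\mathcal O_k$ be a product of types. Every compact subset of $\T(S)$ of covering dimension at least $k$ contains a surface realizing $r$ with a tuple in $\mathcal O$. In particular, $Z_r\cap M$ is dense in every topological submanifold $M$ of dimension at least $k$.

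Conversely, a smooth submanifold of dimension less than $k$ is disjoint from $Z_r$ for almost every $r\in\R_{>0}^{k+1}$.
\end{theorem}

Thus the optimal number of curves is $d+1$ on $\T_{\mathbf L}(S)$ and $d+b+1$ on $\T(S)$, in every genus.

Our main theorem says how many solutions there are and how they are distributed. Let $\ML$ be the space of nonzero measured laminations with compact support in the interior of $S$, and let $\mu$ be the Thurston measure. It has full support and is homogeneous of degree $d$. Mirzakhani \cite[Theorem~6.4]{Mi} proved that each type $\mathcal O_j$ has a constant $c_j>0$ such that
\begin{equation}\label{eq:mirz}
\lim_{T\to\infty}\frac1{T^d}\sum_{\gamma\in\mathcal O_j}f(\gamma/T)=c_j\int f\,d\mu
\qquad\text{for all }f\in C_c(\ML).
\end{equation}
Let $M\subset\T(S)$ be a smooth submanifold of dimension $k\ge1$. Define a measure $\nu_M$ on $M$ by the volume element
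\[
\nu_M|_Y=\frac{d^k}{k+1}\int_{\{\ell_Y\le1\}^{k+1}}
\left|d\log\frac{\ell(\lambda_1)}{\ell(\lambda_0)}\wedge\cdots\wedge
d\log\frac{\ell(\lambda_k)}{\ell(\lambda_0)}\right|\,d\mu^{k+1}(\bl),
\]
where the differentials are taken along $M$ at $Y$.

Let $Z(\bg,T)$ be the set of $Y\in M$ realizing $r$ with $\bg$ at scale at most $T$. For special $r$ this set can have positive dimension (Remark~\ref{rem:separation}), so we need a counting convention. Fix a Riemannian metric on $M$, and let $Z'(\bg,T)$ be any maximal $T^{-1/2}$-separated subset of $Z(\bg,T)$.

\begin{theorem}\label{thm:main}
The measure $\nu_M$ has full support. For every $r\in\R_{>0}^{k+1}$, every product of types $\mathcal O$, and every $\phi\in C_c(M)$,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1{T^{d(k+1)}}\sum_{\bg\in\mathcal O}\ \sum_{Y\in Z'(\bg,T)}\phi(Y)
=\Bigl(\prod_{j=0}^kc_jr_j^d\Bigr)\int_M\phi\,d\nu_M.
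\end{equation}
For almost every $r$, the same holds with $Z(\bg,T)$ in place of $Z'(\bg,T)$. If $M$ is $\T_{\mathbf L}(S)$ or $\T(S)$, then for almost every $r$ no surface occurs for two different tuples.
\end{theorem}

For example, let $U$ be a coordinate ball in $\T_{\mathbf L}(S)$. For almost every $r\in\R_{>0}^{d+1}$, the number of surfaces in $U$ realizing $r$ at scale at most $T$ is asymptotic to a positive multiple of $T^{d(d+1)}$.

Like \cite{MP} and \cite{DV}, we approximate ratios of given length functions by length ratios of long curves. For Theorem~\ref{thm:density}, we use these ratios to build $k$ systems of walls, each cutting a compact set into small pieces. If the systems had no common point, the set would have dimension less than $k$. For Theorem~\ref{thm:main}, we count the transverse solutions by \eqref{eq:mirz} and a computation of Kac--Rice type. The other solutions are controlled by a volume estimate, since each of them lies in an unusually large region of approximate solutions.

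\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects three properties of length functions. Section~\ref{sec:proofs} proves Theorems~\ref{thm:density} and~\ref{thm:main}. Section~\ref{sec:torus} treats the one-holed torus. There we find all solutions with three curves and show that, for all but countably many boundary lengths, the expectation of McShane and Parlier holds with five curves in place of three.

\section{Preliminaries}\label{sec:prelim}

We first record the regularity of length functions and a counting estimate. We then show that length ratios determine a surface up to finitely many choices.

\subsection{Regularity of length functions}

The next lemma and its proof go back to Kerckhoff \cite{Ke}.

\begin{lemma}\label{lem:regular}
For $\lambda\in\ML$, the function $\ell(\lambda)$ is analytic on $\T(S)$. It depends continuously on $\lambda$ in the $C^2$ topology on compact sets.
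\end{lemma}

\begin{proof}
After doubling along the boundary, we may regard $\T(S)$ as a real analytic submanifold of a quasi-Fuchsian space. This space is a simply connected complex manifold on which every curve is loxodromic. Hence the length of a weighted curve extends to a holomorphic function with positive real part. Such functions form a normal family once their values at one point are bounded. Weighted curves are dense in $\ML$, and $\ell_Y(\lambda)$ is continuous in $\lambda$ for each $Y$. Montel's theorem therefore gives such an extension for every $\lambda$, and upgrades pointwise convergence on $\T(S)$ to locally uniform convergence of all derivatives.
\end{proof}

Since $\ML/\R_{>0}$ is compact, the first and second derivatives of $\log\ell(\lambda)$ are bounded on compact sets, uniformly in $\lambda$.

\subsection{Curves with length in a short interval}

\begin{lemma}\label{lem:shell}
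Let $Y$ range over a compact subset of $\T(S)$. For $T\ge1$ and $0\le s\le T$, there are $O(T^{d-1})$ curves $\gamma$ with $s\le\ell_Y(\gamma)\le s+1$. In particular, there are $O(T^d)$ curves of length at most $T$.
\end{lemma}

\begin{proof}
Cover $\ML$ by finitely many train track cones of dimension $d$. In each cone the curves are lattice points, and $\ell_Y$ is uniformly comparable to the Euclidean norm. Moreover, $\ell_Y$ is convex on each cone \cite[Appendix~A]{MiT}; see also \cite{EMM}. (The closed case of this fact suffices, since one can open the cusps, double, and pass to the limit.)

If $s\le\ell_Y(x)\le s+1$, then $x$ is at bounded distance from $(s+1)x/\ell_Y(x)$. The latter point lies on the boundary of the convex body $\{\ell_Y\le s+1\}$, whose diameter is $O(T)$. A bounded neighborhood of this boundary has volume $O(T^{d-1})$, which gives the estimate.
\end{proof}

\subsection{Surfaces with the same length ratios}

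We call $2\cosh(\ell/2)$ the \emph{trace} of a geodesic of length $\ell$, and treat a cusp as a boundary component of length zero. The curves on a one-holed torus or a four-holed sphere are the vertices of the Farey tessellation. Let $x,y,z$ be the traces of the vertices of a Farey triangle. On a torus with boundary length $L$,
\begin{equation}\label{eq:fricke1}
xyz=x^2+y^2+z^2+\kappa-4,\qquad \kappa=2\cosh(L/2)+2.
\end{equation}
On a sphere with boundary traces $u_1,\ldots,u_4$,
\begin{equation}\label{eq:fricke2}
xyz=x^2+y^2+z^2+q_1x+q_2y+q_3z+q_0-4.
\end{equation}
Here $q_0=\sum u_i^2+u_1u_2u_3u_4$, and $q_1,q_2,q_3$ are the three sums $u_iu_j+u_ku_l$ given by the partitions of the boundary that the three curves induce. In both cases, the two Farey triangles on a given edge give the two roots in $z$ \cite{Go}.

Let $\alpha$ be a curve of length $a$, and let $\beta_m$, $m\in\Z$, be its consecutive Farey neighbors. On the torus we have \cite[Lemma~2]{DV}
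\begin{equation}\label{eq:torus}
\cosh\frac{\ell(\beta_m)}2=F\cosh\frac{\tau+ma}2,\qquad
F=\sqrt{\frac{\cosh a+\cosh(L/2)}{\cosh a-1}},
\end{equation}
where $\tau$ is the twist parameter about $\alpha$. Note that $F>1$ and $\partial F/\partial a<0$.

The following lemma is essentially due to McShane and Parlier \cite[Section~2]{MP}. We include a proof that covers cusps and boundary together.

\begin{lemma}\label{lem:finite}
Given $Y\in\T(S)$, there are only finitely many $Y'\in\T(S)$ such that $\ell_{Y'}(\gamma)/\ell_Y(\gamma)$ is independent of the curve $\gamma$.
\end{lemma}

\begin{proof}
Let $c$ be the common ratio. If $S$ is not a one-holed torus, every pair of pants in a pants decomposition can be glued to a different one along a single curve. This produces four-holed spheres in $S$, and each component of $\partial S$ lies in one of them.

\medskip
\noindent\textbf{1. The ratio is $1$.}
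On the torus, \eqref{eq:torus} gives, as $m\to+\infty$,
\[
\ell(\beta_m)=ma+\tau+2\log F+\bigl(2(1-F^{-2})e^{-\tau}+o(1)\bigr)e^{-ma}.
\]
On a four-holed sphere, the traces $y_m$ of $\beta_m$ satisfy $y_{m-1}+y_{m+1}=xy_m-p_m$ by \eqref{eq:fricke2}, where $x=2\cosh(a/2)$ and $p_m>0$ has period two. This recursion has the positive periodic solution $(xp_m+2p_{m+1})/(x^2-4)$. Hence $y_{2m}=Pe^{ma}+Q+P'e^{-ma}$ with $Q>0$, and $P>0$ because $y_{2m}\to\infty$. Therefore
\[
\ell(\beta_{2m})=2ma+2\log P+(2Q/P+o(1))e^{-ma}.
\]
In either case, the second differences of the displayed sequence decay at the exact exponential rate $a$. Multiplying the sequence by $c$ does not change this rate, but the rate on $Y'$ is $ca$. Thus $c=1$.

\medskip
\noindent\textbf{2. The boundary lengths.}
On the torus, \eqref{eq:fricke1} now determines $L$. On a four-holed sphere, the sums of roots in \eqref{eq:fricke2} determine $q_1,q_2,q_3$, and then \eqref{eq:fricke2} determines $q_0$. The elementary symmetric functions $s_1,\ldots,s_4$ of the $u_i$ satisfy
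\begin{align*}
s_2&=q_1+q_2+q_3,& s_1s_3&=q_1q_2+q_1q_3+q_2q_3+4s_4,\\
s_1^2&=q_0+2s_2-s_4,& s_3^2&=q_1q_2q_3+4s_2s_4-s_1^2s_4.
\end{align*}
The identity $s_1^2s_3^2=(s_1s_3)^2$ becomes an equation of degree exactly three in $s_4$. So there are finitely many possibilities for the $s_i$, and hence for the $u_i$. Finally, the lengths of all curves and boundary components determine $Y'$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $K\subset\T(S)$ be compact, with $\dim K\ge k$.

\subsection*{1. Choosing base curves}
Fix a curve $\eta_0$, and map $Y$ to the sequence $(\ell_Y(\eta)/\ell_Y(\eta_0))_\eta$, indexed by all curves. Let $K'$ be the image of $K$, with the product topology. The fibers are finite by Lemma~\ref{lem:finite}. By Hurewicz's theorem \cite[Theorem~1.12.4]{En}, a continuous map of compact metric spaces with zero-dimensional fibers does not lower dimension. Hence $\dim K'\ge k$. This means that $K'$ has a finite open cover $\mathcal U$ such that every finite open cover refining $\mathcal U$ has $k+1$ members with a common point.

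By the Lebesgue number lemma, there are $\varepsilon>0$ and finitely many coordinates $H_i=\ell(\eta_i)/\ell(\eta_0)$ with the following property. Any subset of $K'$ on which each $H_i$ oscillates by at most $3\varepsilon$ lies in a member of $\mathcal U$. Let $G=\{\varepsilon,2\varepsilon,\ldots,N\varepsilon\}$, where $N\varepsilon$ exceeds every $H_i$ on $K'$.

\subsection*{2. The walls}
By \eqref{eq:mirz}, the number of $\gamma\in\mathcal O_j$ with $\gamma/T$ in a given nonempty open subset of $\ML$ tends to infinity with $T$. For large $T$ we can therefore choose pairwise distinct curves
\[
\gamma_0\in\mathcal O_0,\qquad \gamma_{j,i,s}\in\mathcal O_j\quad(1\le j\le k,\ s\in G),
\]
with $\gamma_0/T$ as close as we wish to $r_0\eta_0$, and $\gamma_{j,i,s}/T$ as close as we wish to $(r_j/s)\eta_i$. The functions
\[
h_{j,i,s}=s\,\frac{r_0\,\ell(\gamma_{j,i,s})}{r_j\,\ell(\gamma_0)}
\]
are continuous on $K'$. By Lemma~\ref{lem:regular}, we may assume that $|h_{j,i,s}-H_i|<\varepsilon$. Let $W_j\subset K'$ be the set where $h_{j,i,s}=s$ for some pair $(i,s)$.

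\subsection*{3. A common point}
For fixed $j$, the signs of the functions $h_{j,i,s}-s$ partition $K'\setminus W_j$ into finitely many disjoint open sets. If $H_i(z')-H_i(z)>3\varepsilon$, then some $s\in G$ satisfies $h_{j,i,s}(z)<s<h_{j,i,s}(z')$. Thus each of these open sets lies in a member of $\mathcal U$.

If $W_1\cap\cdots\cap W_k$ were empty, the $k$ partitions together would form an open cover refining $\mathcal U$, with no point in more than $k$ members. This is impossible. So there is $Y\in K$ such that, for every $j$, some $\gamma_{j,i,s}$ satisfies $\ell_Y(\gamma_{j,i,s})/r_j=\ell_Y(\gamma_0)/r_0$. Applying this to small closed $k$-balls gives density in submanifolds.

For the converse, let $M$ be smooth with $\dim M<k$. The vectors realized on $M$ form the union of the images of the countably many smooth maps
\[
M\times\R_{>0}\to\R^{k+1},\qquad (Y,t)\mapsto(\ell_Y(\gamma_j)/t)_j.
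\]
Each image has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using a partition of unity, assume that $\phi\ge0$ is supported in the interior of a closed coordinate ball $B\subset M$. Let $B'$ be a slightly larger concentric ball. For $\bl\in\ML^{k+1}$, put
\[
R_{\bl}(Y)=\Bigl(\log\frac{\ell_Y(\lambda_j)}{\ell_Y(\lambda_0)}\Bigr)_{j=1}^k,
\qquad J_{\bl}(Y)=|\det dR_{\bl}(Y)|.
\]
We count solutions of $R_{\bg}(Y)=u$, where $u_j=\log(r_j/r_0)$. The number $J_{\bl}$ is $k!$ times the volume of the simplex with vertices $d\log\ell(\lambda_j)$. It is therefore unchanged when the $\lambda_j$ are permuted or rescaled, and it vanishes if two of them coincide.

The first and second derivatives of $R_{\bl}$ are bounded on $B'$, uniformly in $\bl$. If $Y\ne Y'$ are points of $B'$ with $R_{\bl}(Y)=R_{\bl}(Y')$, then Taylor's formula shows that $dR_{\bl}(Y)$ has a singular value of size $O(|Y-Y'|)$. Hence
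\begin{equation}\label{eq:close}
J_{\bl}(Y)\le C|Y-Y'|.
\end{equation}
Fix $0<\delta<1/2$ and a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$.

\subsection*{1. Transverse solutions}
For a nonnegative $\psi\in C_c(\R_{>0})$, define
\[
\Phi_r(\bl)=\sum_{Y\in B,\ R_{\bl}(Y)=u}\phi(Y)\,\chi(J_{\bl}(Y))\,\psi\bigl(\ell_Y(\lambda_0)/r_0\bigr).
\]
By \eqref{eq:close}, the number of nonzero terms is bounded in terms of $\delta$. By Lemma~\ref{lem:regular} and the implicit function theorem, each solution with nonzero weight has a unique continuous continuation when $\bl$ is perturbed. Any other solutions of the perturbed equation have weights tending to zero, since their limits are solutions of weight zero. Thus $\Phi_r$ is continuous. Its support in $\ML^{k+1}$ is compact, so \eqref{eq:mirz} gives
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\frac1{T^{d(k+1)}}\sum_{\bg\in\mathcal O}\Phi_r(\bg/T)=c_0\cdots c_k\,I(r),
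\qquad I(r)=\int\Phi_r\,d\mu^{k+1}.
\end{equation}

Rescaling each $\lambda_j$ shows that $I(r)=(r_0\cdots r_k)^dI(1,\ldots,1)$. Now take $r=(1,e^{u_1},\ldots,e^{u_k})$ and integrate over $u\in(-\infty,0)^k$. The area formula for $R_{\bl}$ gives
\[
\frac{I(1,\ldots,1)}{d^k}=\int_B\phi(Y)\int_{\{\ell_Y(\lambda_j)<\ell_Y(\lambda_0)\ \forall j\ge1\}}
\chi(J_{\bl})J_{\bl}\,\psi(\ell_Y(\lambda_0))\,d\mu^{k+1}\,dY.
\]
Level sets of $\ell_Y$ are $\mu$-null, by homogeneity. By the symmetry of $J_{\bl}$, we obtain
\begin{equation}\label{eq:I}
I(1,\ldots,1)=\frac{d^k}{k+1}\int_B\phi(Y)\int\chi(J_{\bl})J_{\bl}\,
\psi\bigl(\max_j\ell_Y(\lambda_j)\bigr)\,d\mu^{k+1}\,dY.
\end{equation}

By Lemma~\ref{lem:shell} and \eqref{eq:close}, there are $O_\delta((\rho T)^{d(k+1)})$ pairs $(\bg,Y)$ with $Y\in B$ a solution of scale at most $\rho T$ and $J_{\bg}(Y)\ge\delta$. We may therefore approximate from above and below, and conclude that \eqref{eq:limit} and \eqref{eq:I} also hold for $\psi=\mathbf 1_{(0,1]}$.

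For large $T$, \eqref{eq:close} shows that a solution $Y\in B$ with $J_{\bg}(Y)\ge\delta$ has no other solution within distance $T^{-1/2}$. If its scale is at most $T$, it lies in $Z'(\bg,T)$ by maximality. We have thus computed the limit in \eqref{eq:main} with the extra weight $\chi(J_{\bg}(Y))$. By dominated convergence, the result tends to the right side of \eqref{eq:main} as $\delta\to0$.

\subsection*{2. Nearly degenerate solutions}
Let $N_\delta(T)$ be the number of pairs $(\bg,Y)$ with $Y\in Z'(\bg,T)\cap B$ and $J_{\bg}(Y)\le2\delta$. Put $\varepsilon=(2\delta)^{1/k}$. We claim that, for $T$ large in terms of $\delta$,
\begin{equation}\label{eq:degenerate}
N_\delta(T)=O\bigl(\varepsilon\,T^{d(k+1)}\bigr).
\end{equation}
All implied constants in this step are independent of $\delta$.

For each such pair, choose a unit vector $v$ with $|dR_{\bg}(Y)v|\le\varepsilon$. Consider a box centered at $Y$, with side $1/(\varepsilon T)$ in the direction $v$ and side $1/T$ in the orthogonal directions. Its volume is $\varepsilon^{-1}T^{-k}$. For large $T$, the boxes lie in $B'$. The boxes belonging to one tuple are then disjoint, since their centers are $T^{-1/2}$-separated.

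At a point $X$ of such a box, Taylor's formula gives
\[
|R_{\bg}(X)-u|=O\bigl(T^{-1}+(\varepsilon T)^{-2}\bigr)=O(T^{-1})
\]
once $T\ge\varepsilon^{-2}$. Also $\ell_X(\gamma_0)=O(T)$. Hence
\[
\ell_X(\gamma_j)=\frac{r_j}{r_0}\,\ell_X(\gamma_0)+O(1)\qquad(1\le j\le k).
\]
Given $X$, Lemma~\ref{lem:shell} leaves $O(T^d)$ choices for $\gamma_0$, and then $O(T^{d-1})$ choices for each other curve. So every point of $B'$ lies in $O(T^{d(k+1)-k})$ boxes. Integrating over $B'$ gives
\[
N_\delta(T)\,\varepsilon^{-1}T^{-k}=O\bigl(T^{d(k+1)-k}\bigr),
\]
which is \eqref{eq:degenerate}. Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{eq:main}.

\subsection*{3. Full support}
Suppose that the differentials of the functions $\log(\ell(\eta)/\ell(\eta_0))$ fail to span $T_Y^*M$ for all $Y$ in a nonempty open set. Near a point of this set where their rank is maximal, the rank is constant. The constant rank theorem then gives a nonconstant path along which all length ratios are constant. This contradicts Lemma~\ref{lem:finite}. So for a dense set of $Y$ there is $\bl$ with $J_{\bl}(Y)>0$. Since $J$ is continuous and $\mu$ has full support, the density of $\nu_M$ is positive near every such $Y$.

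\subsection*{4. Almost every vector}
After rescaling $T$, assume that $r_0=1$. By maximality and \eqref{eq:close}, a point of $B$ in $Z(\bg,T)\setminus Z'(\bg,T)$ satisfies $J_{\bg}(Y)=O(T^{-1/2})$. For $2^{m-1}<T\le2^m$, the number of such pairs $(\bg,Y)$ is thus at most
\[
E_m(u)=\#\bigl\{(\bg,Y):Y\in B,\ R_{\bg}(Y)=u,\ \ell_Y(\gamma_0)\le2^m,\ J_{\bg}(Y)\le C'2^{-m/2}\bigr\}.
\]
If $u$ ranges over a bounded open set $V$, only $O(2^{md(k+1)})$ tuples contribute. The area formula gives
\[
2^{-md(k+1)}\int_VE_m(u)\,du=O(2^{-m/2}).
\]
This is summable in $m$, so $E_m(u)=o(2^{md(k+1)})$ for almost every $u$. Countably many balls $B$ suffice for all $\phi$. Hence we may replace $Z'$ by $Z$ for almost every $r$.

Finally, let $M$ be $\T_{\mathbf L}(S)$ or $\T(S)$, and suppose that $R_{\bg}=R_{\bg'}$ on all of $M$. Then
\[
\ell(\gamma_j)\ell(\gamma_0')=\ell(\gamma_j')\ell(\gamma_0)\qquad(1\le j\le k).
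\]
When one curve is pinched to length $s\to0$ with the other Fenchel--Nielsen coordinates fixed, the length of any other given curve is bounded below and is $O(\log(1/s))$. Pinching $\gamma_j$ therefore gives $\gamma_j'=\gamma_j$, and pinching $\gamma_0$ gives $\gamma_0'=\gamma_0$. So for $\bg\ne\bg'$, the set $\{R_{\bg}=R_{\bg'}\}$ is a proper analytic subset of $M$. It has measure zero, and so does its image under $R_{\bg}$. Outside these countably many images, no surface occurs twice.
\end{proof}

\begin{remark}\label{rem:separation}
Some counting convention is necessary for equal lengths. Let a closed surface of genus $g$ contain $g$ disjoint isometric one-holed tori with hexagonal symmetry. It carries $6g>d+1$ curves of equal length, and twisting along the boundaries of the tori does not change these lengths. So $Z(\bg,T)$ can have positive dimension even when $M=\T(S)$. We do not know whether, for this $M$ and every $r$, the separated sets can be replaced by the sets of all isolated solutions.
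\end{remark}

\section{Length Ratios on a One-Holed Torus}\label{sec:torus}

The converse in Theorem~\ref{thm:density} says nothing about a given vector, such as $(1,\ldots,1)$. On the one-holed torus we can treat every vector.

\begin{theorem}\label{thm:torus}
Let $S$ be a one-holed torus with boundary length $L\ge0$.
\begin{enumerate}
\item[(i)] Some $Y\in\T_L(S)$ realizes $(r_0,r_1,r_2)$ with $(\gamma_0,\gamma_1,\gamma_2)$ if and only if
\[
r_0\,i(\gamma_1,\gamma_2),\qquad r_1\,i(\gamma_0,\gamma_2),\qquad r_2\,i(\gamma_0,\gamma_1)
\]
satisfy the strict triangle inequalities. In that case $Y$ is unique.
\item[(ii)] Let $r$ be a positive vector. For all but countably many $L$, the set $Z_r\cap\T_L(S)$ is nowhere dense in $\T_L(S)$ if $r$ has at least five entries, and empty if $r$ has at least seven entries. If $r$ is rational, this holds whenever $e^L$ is transcendental.
\end{enumerate}
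\end{theorem}

By (i), Theorem~\ref{thm:main} holds on $\T_L(S)$ for every $r$ with no counting convention. By (ii), no one-holed torus with boundary length $1$ has seven simple closed geodesics of equal length. The bound six is attained by the torus with hexagonal symmetry. Exceptional values of $L$ cannot be avoided, since the bound fails for a dense set of boundary lengths \cite{MP}.

Identify curves with primitive vectors $\pm v\in H_1(S;\Z)=\Z^2$, so that $i(u,v)=|\det(u,v)|$. The function $\ell=\ell_Y$ extends to a strictly convex norm on $\R^2$ \cite{MR}. (The proof, which rounds off the crossings of geodesics, applies for every $L$.) We need two lemmas. The first is a strict form of Thurston's convexity theorem \cite[Theorem~5.1]{Th} in this setting; see \cite{Gu} for a related result.

\begin{lemma}\label{lem:collinear}
No three of the covectors $g_\gamma=d\log\ell(\gamma)\in T_Y^*\T_L(S)$ are collinear.
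\end{lemma}

\begin{proof}
Use \eqref{eq:torus} and the coordinates $a$ and $s=\tau/a$. Then $\ell(\beta_m)=G(a,u)$, where $u=a(s+m)$ and $\cosh(G/2)=F\cosh(u/2)$. Differentiating gives
\[
g_{\beta_m}-g_\alpha=\frac1G\Bigl(-W\,\frac{da}a+aG_u\,ds\Bigr),\qquad W=(G-uG_u)-aG_a,
\]
with
\[
G_u=\frac{F\sinh(u/2)}{\sqrt{F^2\sinh^2(u/2)+F^2-1}},\qquad G_a=\frac{2F_a}F\coth\frac G2.
\]
The function $G_u$ is odd and strictly increasing in $u$. Hence $G-uG_u$ is even and decreasing in $|u|$, and its limit is $2\log F>0$. The term $-aG_a$ is also positive, even, and decreasing in $|u|$. Thus $W>0$, and $G_u/W$ is strictly increasing in $u$. It follows that the triangles $(g_\alpha,g_{\beta_m},g_{\beta_{m'}})$ with $m<m'$ are nondegenerate, with an orientation independent of $m$, $m'$, and $Y$.

The mapping class group is transitive on curves. It preserves the orientation of $\T_L(S)$ and the cyclic order of slopes. So, with a suitable orientation, the covectors of any curve and two of its Farey neighbors are oriented in the same way as their slopes.

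Now consider an ideal polygon made of Farey triangles. We show by induction that the covectors of its vertices, in cyclic order, form a strictly convex polygon. This holds for one triangle. Attaching a triangle inserts a vertex $\gamma$ between consecutive vertices $\gamma',\gamma''$. Apply the previous paragraph at $\gamma'$, $\gamma$, and $\gamma''$. It shows that $g_\gamma$ lies strictly beyond the side $[g_{\gamma'},g_{\gamma''}]$, and strictly on the inner side of the lines through the two adjacent sides. So the new polygon is strictly convex. Any three curves are vertices of some such ideal polygon.
\end{proof}

The second lemma expresses the familiar fact that a surface with long boundary resembles a metric ribbon graph; compare \cite{Do}. Call $(e_1,e_2,e_3)$ a \emph{shortest triple} if it minimizes total length among Farey triangles with $e_1+e_2+e_3=0$. The six cones spanned by $e_i$ and $-e_j$, $i\ne j$, cover $\R^2$.

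\begin{lemma}\label{lem:hexagon}
Let $L>0$, and let $(\alpha,\beta)=(e_i,-e_j)$ for a shortest triple, with $i\ne j$. For $p,q\ge0$,
\[
(1-6/L)\bigl(p\ell(\alpha)+q\ell(\beta)\bigr)\le\ell(p\alpha+q\beta)\le p\ell(\alpha)+q\ell(\beta).
\]
\end{lemma}

\begin{proof}
Minimality gives $\ell(\beta+\alpha)\ge\ell(\beta-\alpha)$. Hence $\tau\ge0$ in \eqref{eq:torus} when $\beta_m=m\alpha+\beta$. For $m\ge0$ we get
\[
\cosh\frac{\ell(\beta_m)}2\ge\cosh\frac{\ell(\beta)}2\cosh\frac{m\ell(\alpha)}2,
\]
so $\ell(\beta_m)\ge m\ell(\alpha)+\ell(\beta)-3$. For $q>0$ and $m\ge p/q$, the triangle inequality gives
\[
\ell(p\alpha+q\beta)\ge q\ell(\beta_m)-(qm-p)\ell(\alpha)\ge p\ell(\alpha)+q\ell(\beta)-3q.
\]
By symmetry, we may replace $3q$ by $3\min(p,q)$. The boundary is the commutator of $\alpha$ and $\beta$, so $L\le2\ell(\alpha)+2\ell(\beta)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
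We first prove (i), and then follow the resulting solution as $L\to\infty$.

\subsection*{1. Three curves}
With suitable orientations,
\[
i(\gamma_1,\gamma_2)\gamma_0+i(\gamma_0,\gamma_2)\gamma_1+i(\gamma_0,\gamma_1)\gamma_2=0.
\]
By strict convexity, the map $Y\mapsto[\ell_Y(\gamma_0):\ell_Y(\gamma_1):\ell_Y(\gamma_2)]$ takes values in the open projective triangle described in (i). By Lemma~\ref{lem:collinear}, it is a local diffeomorphism.

Suppose that the image of $Y$ stays in a compact subset of this triangle. Then the norms $\ell_Y/\ell_Y(\gamma_0)$ are bounded. Every limit satisfies the strict triangle inequalities on the three summands above, so it is again a norm. Hence $\ell_Y(\gamma_0)$ and $\ell_Y(\gamma_1)$ are at most a constant times the length of the shortest curve, which is bounded in terms of $L$. Since $\gamma_0$ and $\gamma_1$ fill, $Y$ stays in a compact set. Thus the map is proper, and so it is a diffeomorphism onto the triangle. This proves (i).

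\subsection*{2. Varying the boundary length}
Fix $r$ and a tuple $\bg$ with at least five entries. Let $E$ be the set of $L>0$ for which some point of $\T_L(S)$ realizes $r$ with $\bg$, and suppose that $E\ne\emptyset$. By (i), the first three curves determine a surface $Y(L)$ for every $L>0$. It is analytic in $L$ by the implicit function theorem. So $E$ is either countable or all of $\R_{>0}$. In the second case we call $\bg$ \emph{persistent}.

If $r$ is rational, the ratio equations are polynomial equations over $\mathbb Q$ in the trace coordinates $x,y,z>2$. By \eqref{eq:fricke1} and the Tarski--Seidenberg theorem, $\{\cosh(L/2):L\in E\}$ is semialgebraic over $\mathbb Q$. If it is countable, it therefore consists of algebraic numbers.

We discard $L=0$ and all the countable sets $E$. It remains to study persistent tuples. For such a tuple, the points $\pm\gamma_j/r_j$ lie on a sphere $\{\ell=t\}$ of the norm of $Y(L)$. We call them the \emph{marked points}.

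\subsection*{3. Seven curves}
Suppose that a persistent tuple has seven curves. For each $L$, three marked points lie in one closed cone of a shortest triple. Write them as $v$, $v'$, and $sv+s'v'$ with $s,s'>0$. Strict convexity gives $s+s'>1$, and $s+s'$ takes only finitely many values. For $L>6$, Lemma~\ref{lem:hexagon} gives $t\ge(1-6/L)(s+s')t$. This is false for large $L$.

\subsection*{4. Five curves}
Call a torus \emph{symmetric} if two curves meeting once have equal length. It is then fixed by the reflection exchanging these curves. By proper discontinuity, the symmetric tori form a locally finite union of analytic curves in $\T_L(S)$, which is nowhere dense.

Let $\bg$ be persistent with five curves. It suffices to show that $Y(L)$ is symmetric for all large $L$. Indeed, one pair of curves then has equal lengths for uncountably many $L$, and hence for all $L$. Suppose instead that $Y(L)$ is not symmetric along a sequence $L\to\infty$. All limits below are taken along this sequence. Note that $t\to\infty$.

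\subsubsection*{Step 4.1. The limiting hexagon}
As in Step 1, we may assume that $\ell/t$ converges to a norm $N$, and then that the shortest triple is constant. By Lemma~\ref{lem:hexagon}, $N$ is linear on each of the six cones. Its unit sphere contains the ten marked points, no three of which are collinear. So it is a nondegenerate hexagon, with at most two marked points on each closed side.

Up to sign, there are three sides and five marked points. If no vertex is marked, two sides contain two marked points each. Otherwise exactly one vertex is marked, and all three sides do. In either case there is an unmarked vertex whose two sides each contain two marked points. Let these sides lie in the cones spanned by $(\alpha,\beta)$ and $(\alpha,\bar\beta)$, where $\beta+\bar\beta=\alpha$. The numbers
\[
A=N(\alpha),\qquad B=N(\beta),\qquad \bar B=N(\bar\beta)
\]
satisfy the strict triangle inequalities. The marked points on the first side are multiples of $\xi\alpha+\beta$, where $\xi$ runs over the endpoints of an interval $I\subset[0,\infty)$. These endpoints are rational. The second side similarly gives an interval $\bar I$.

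\subsubsection*{Step 4.2. Expanding the lengths}
Every primitive vector $w=p\alpha+q\beta$ with $p,q\ge1$ is the sum of its two Farey parents $u,v$. Put
\[
D_w=\ell(u)+\ell(v)-\ell(w).
\]
Define $\theta_w(\xi)=\min(s,s')$ if $\xi\alpha+\beta=su+s'v$ with $s,s'\ge0$, and $\theta_w(\xi)=0$ otherwise. Repeated Farey subdivision gives, for rational $\xi\ge0$, the finite expansion
\[
\ell(\xi\alpha+\beta)=\xi\ell(\alpha)+\ell(\beta)-\sum_wD_w\theta_w(\xi).
\]
Let $P_w\xi+Q_w$ be the affine function that agrees with $\theta_w$ at the endpoints of $I$. Since $\ell=tN$ at the marked points,
\begin{equation}\label{eq:chord}
\ell(\alpha)-tA=\sum_wP_wD_w,\qquad \ell(\beta)-tB=\sum_wQ_wD_w.
\end{equation}
The same holds on the second side, with quantities $\bar P_w,\bar Q_w,\bar D_w$ indexed by the same pairs $(p,q)$. Only a fixed finite set of $w$ is involved.

Put $X=e^{-\ell(u)}$ and $X'=e^{-\ell(v)}$. Since $N(u+v)>N(u-v)$, the trace of $w$ is eventually the larger root of \eqref{eq:fricke1}. This reads
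\[
2e^{-D_w/2}+2XX'e^{D_w/2}=(1+X)(1+X')+\sqrt{(1-X)^2(1-X')^2-4\kappa XX'}.
\]
By \eqref{eq:fricke1} and the strict triangle inequalities, $\kappa\sim e^{(\ell(\alpha)+\ell(\beta)+\ell(\bar\beta))/2}$. Hence $X$, $X'$, $\kappa XX'$, and $XX'e^{D_w/2}$ all tend to zero, and so does $D_w$. By the implicit function theorem, $D_w$ equals $2\kappa XX'$ times an analytic function of $(X,X',\kappa XX')$ with value $1$ at the origin. By induction on the subdivision,
\begin{equation}\label{eq:defect}
D_w=2\kappa\,e^{-p\ell(\alpha)-q\ell(\beta)}\,
\Psi_{p,q}\bigl(e^{-\ell(\alpha)},e^{-\ell(\beta)},\kappa e^{-\ell(\alpha)-\ell(\beta)}\bigr),
\end{equation}
where $\Psi_{p,q}$ is analytic near the origin and $\Psi_{p,q}(0)=1$. Replacing $\beta$ by $\bar\beta$ gives $\bar D_w$. The expressions in \eqref{eq:chord} and their barred versions tend to zero, so
\begin{equation}\label{eq:size}
D_w\sim2\exp\Bigl(t\Bigl(\frac{A+B+\bar B}2-pA-qB\Bigr)\Bigr).
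\end{equation}

\subsubsection*{Step 4.3. Comparing the two sides}
Let $m=\lfloor\min I\rfloor+1$, and write $\beta_j=j\alpha+\beta$. Then $P_{\beta_m}>0$. Every other $w$ with $P_w\ne0$ lies in the open cone spanned by $\alpha$ and $\beta_{m-1}$, so $N(w)>N(\beta_m)$. Hence $\ell(\alpha)-tA\sim P_{\beta_m}D_{\beta_m}$. Comparing with the second side through \eqref{eq:size} gives $mA+B=\bar mA+\bar B$. Since $|B-\bar B|<A$, we conclude that $m=\bar m$ and $B=\bar B$.

Put $\Delta=\ell(\beta)-\ell(\bar\beta)$. Then $\Delta\to0$, and $\Delta\ne0$ because $Y(L)$ is not symmetric. By \eqref{eq:defect}, $\bar D_w-D_w\sim q\Delta D_w$. Subtracting the two versions of \eqref{eq:chord} gives
\begin{equation}\label{eq:compare}
\sum_w(P_w-\bar P_w)D_w\sim\bar P_{\beta_m}D_{\beta_m}\Delta,
\qquad
\sum_w(Q_w-\bar Q_w)D_w\sim\Delta.
\end{equation}
In particular, $I\ne\bar I$.

Let $w_*$ be the first vector of the Farey subdivision whose slope $p/q$ lies in the interior of the convex hull of $I\cup\bar I$. On this hull, $\theta_{w_*}$ is concave with one interior corner. Its chords over $I$ and $\bar I$ therefore lie on different lines. The function $\theta_w$ is affine on the hull unless $w$ lies in the open cone spanned by the parents of $w_*$. So only vectors in that cone contribute to \eqref{eq:compare}. For them, $w-w_*$ is a nonnegative integer combination of $\alpha$ and $\beta_{m-1}$, and
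\[
D_w/D_{w_*}\sim e^{-tN(w-w_*)}.
\]
The second relation in \eqref{eq:compare} gives $\Delta=O(D_{w_*})$. The first then forces $P_{w_*}=\bar P_{w_*}$. Hence $Q_{w_*}\ne\bar Q_{w_*}$ and $|\Delta|\asymp D_{w_*}$. Using the first relation again,
\begin{equation}\label{eq:last}
\Bigl|\sum_{w\ne w_*}(P_w-\bar P_w)\frac{D_w}{D_{w_*}}\Bigr|\asymp D_{\beta_m}\asymp e^{-t(m-1/2)A}.
\end{equation}
If $w-w_*$ involves $\beta_{m-1}$, then $N(w-w_*)\ge(m-1)A+B>(m-1/2)A$, so its term is negligible. The remaining nonzero terms have sizes $e^{-tjA}$ for distinct integers $j$. Since $m-1/2$ is not an integer, \eqref{eq:last} is impossible. This proves (ii).
\end{proof}

\begin{remark}
For $e^L$ transcendental, the largest number of equal simple lengths that occurs on a dense subset of $\T_L(S)$ is thus three or four. Our argument does not decide between them, because four marked points need not give the configuration of Step 4.1. It also does not reach $L=0$, which is the case in Schmutz Schaller's conjecture.
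\end{remark}

\subsection*{AI Use}
This paper was written by Claude (Anthropic).

\begin{thebibliography}{99}

\bibitem{Do} N.~Do, \emph{The asymptotic Weil--Petersson form and intersection theory on $\mathcal M_{g,n}$}, arXiv:1010.4126.

\bibitem{DV} N.~M.~Doan and H.~Vo, \emph{Density of length ratios on Teichm\"uller space}, arXiv:2610.24700.

\bibitem{En} R.~Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Effective counting of simple closed geodesics on hyperbolic surfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 3059--3108.

\bibitem{GMS} J.~Gaster, D.~Mart\'inez-Granado, and C.-L.~Simon, \emph{Large simple length multiplicity on $X(n)$}, arXiv:2611.16078.

\bibitem{Go} W.~M.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller Theory, Vol.~II, Eur. Math. Soc., 2009, 611--684.

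\bibitem{Gu} F.~Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{24} (2015), 1239--1260.

\bibitem{Ke} S.~P.~Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. \textbf{60} (1985), 17--30.

\bibitem{MP} G.~McShane and H.~Parlier, \emph{Multiplicities of simple closed geodesics and hypersurfaces in Teichm\"uller space}, Geom. Topol. \textbf{12} (2008), 1883--1919.

\bibitem{MR} G.~McShane and I.~Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Int. Math. Res. Not. (1995), 61--69.

\bibitem{MiT} M.~Mirzakhani, \emph{Simple geodesics on hyperbolic surfaces and the volume of the moduli space of curves}, Ph.D. thesis, Harvard University, 2004.

\bibitem{Mi} M.~Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. (2) \textbf{168} (2008), 97--125.

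\bibitem{Ra} B.~Randol, \emph{The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. \textbf{78} (1980), 455--456.

\bibitem{SS} P.~Schmutz Schaller, \emph{Geometry of Riemann surfaces based on closed geodesics}, Bull. Amer. Math. Soc. \textbf{35} (1998), 193--214.

\bibitem{Th} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
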